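\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Orderings, chain links and the magic manifold]{Orderings, chain links and the cusped Dehn fillings of the magic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kin and Rolfsen showed that bi-orderability of the fundamental group separates the two smallest orientable hyperbolic $3$-manifolds with two cusps, and also the two smallest with one cusp. All four are Dehn fillings of the magic manifold $N$. We decide bi-orderability for every filling of $N$ that is not closed. The group of $N(r)$ is bi-orderable exactly when $r>0$. Apart from solid tori, the group of $N(r,s)$ is bi-orderable exactly when $r>0$ and $rs\ge1$. For more cusps, we prove that every chain link with at least three components has bi-orderable group, whatever its twisting. We also prove a conjecture of Kin and Rolfsen on non-order-preserving braids.
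\end{abstract}

\maketitle

\section{Introduction}

A {\em bi-ordering} of a group is a total ordering invariant under multiplication on both sides, and a group that has one is {\em bi-orderable}. A braid is {\em order-preserving} when its Artin automorphism preserves a bi-ordering of the free group. Equivalently, its mapping torus has bi-orderable fundamental group.

Kin and Rolfsen \cite{KR} studied this property for the orientable cusped hyperbolic $3$-manifolds of least volume. They showed that the groups of the figure-eight knot and of the Whitehead link are bi-orderable, while those of the figure-eight sibling and of the $(-2,3,8)$-pretzel link are not. For $3\le n\le10$, Agol \cite{Agol} conjectured that the least volume with $n$ cusps is attained by the complement of the minimally twisted hyperbolic $n$-chain link $C_n$. The groups of $C_4$, $C_5$ and $C_6$ are shown to be bi-orderable in \cite{KR}. Cai, Clay and Rolfsen \cite{CCR} added $C_3$, whose exterior is the {\em magic manifold} $N$.

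Write $N(r)$ and $N(r,s)$ for the fillings of one and of two cusps of $N$, with the slope conventions of Martelli and Petronio \cite{MP}. The figure-eight knot exterior and its sibling are $N(1,2)$ and $N(1,-4)$. The exteriors of the Whitehead link and of the $(-2,3,8)$-pretzel link are $N(1)$ and $N(-4)$. So the one- and two-cusp theorems of \cite{KR} are four cases of the following classification.

\begin{thm}\label{main}
Let $r,s\in\Q$.
\begin{enumerate}
\item The group $\pi_1(N(r))$ is bi-orderable if and only if $r>0$.
\item Suppose that $N(r,s)$ is not a solid torus. Then $\pi_1(N(r,s))$ is bi-orderable if and only if $r>0$ and $rs\ge1$.
\end{enumerate}
\end{thm}

The omitted fillings have free abelian groups. They are $N(\infty)=T^2\times I$ and the solid tori $N(\infty,s)$, $N(-2,-2+1/j)$ and $N(-1,-3+1/j)$ with $j\in\Z$; see \cite{MP}. For closed fillings we obtain only a necessary condition (Corollary~\ref{closed}).

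\begin{thm}\label{chain}
Every chain link with $n\ge3$ components, with any number of half twists, has bi-orderable group. For $n\ne4$ the group is residually torsion-free nilpotent.
\end{thm}

This includes the links $C_7,\dots,C_{10}$ that remain on Agol's list.

Some families in Theorem~\ref{main} were known. These include the punctured torus bundles $N(1,s)$ with $s\in\Z$ \cite{PR,CR12}, the twist knots \cite{CDN}, and certain pretzel links \cite{KR}. The general criteria of \cite{PR,CGW} need all roots of an Alexander polynomial to be real and positive, and those of \cite{CCR,JL,JST} are designed mainly for braids. Our fillings need be neither fibered nor subject to such a condition on roots. For example, $N(2,2)$ has Alexander polynomial $t^4-t^3-t^2-t+1$, with two non-real roots. Infinitely many of the bi-orderable groups in Theorem~\ref{main}(2) even have nontrivial perfect commutator subgroup (Corollary~\ref{perfect}).

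Section~\ref{sec:links} gives presentations of the groups, and Section~\ref{sec:order} collects the tools on orderings. Both theorems are proved in Section~\ref{sec:cusped}. The main step is to join the hyperbolic holonomy to a positive diagonal representation along an irreducible curve of characters. Section~\ref{sec:braids} treats braids, including a conjecture from \cite{KR}. Appendix~\ref{app:curve} proves the irreducibility that we need, and Appendix~\ref{app:boundary} handles the case $rs=1$ by a different method.

\section{Chain links and Dehn fillings}\label{sec:links}

\subsection{Chain link groups}

Let $n\ge3$. Lay the alternating chain $C(n,0)$, which is the pretzel link $P(2,\dots,2)$, along the core of an unknotted solid torus $V$. Orient all components clockwise, and choose the mirror image in which the crossings are positive. The $i$th component has two arcs, with Wirtinger generators $x_i$ and $y_i$. The $i$th clasp gives the relations
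$$y_i=x_{i+1}x_ix_{i+1}^{-1},\qquad x_{i+1}=y_iy_{i+1}y_i^{-1}.$$
Given the first, the second says that $h=x_i^{-1}y_i$, a meridian of $V$, is independent of $i$.

A half twist of a meridian disk of $V$ that meets the $i$th component twice acts on the group of the punctured disk by
$$\psi(x_i)=(hx_i)^{-1},\qquad\psi(h)=h.$$
The {\em chain link} $C(n,k)$ is obtained by inserting $k\in\Z$ such half twists in one component. Its group is
\begin{equation}\label{pi}
\pi(n,k)=\langle\, h,\ x_i\ (i\in\Z)\mid x_{i+1}x_ix_{i+1}^{-1}=x_ih,\ \ x_{i+n}=\psi^k(x_i)\,\rangle .
\end{equation}
We call $x_{i+1}x_ix_{i+1}^{-1}=x_ih$ the $i$th {\em clasp relation}. The substitution $\psi$ respects it, and $\psi^2$ is conjugation by $h$. So the clasp relations with $0\le i<n$ suffice. Put $\ell_i=x_{i-1}hx_{i+1}$. Direct substitution shows that, given either of the clasp relations $i-1$ and $i$, the other is equivalent to $[x_i,\ell_i]=1$.

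\begin{lem}\label{raag}
For $n\ge3$, either $C(n,k)$ is hyperbolic or $\pi(n,k)$ is a right-angled Artin group. The latter holds for $C(4,-2)$.
\end{lem}

\begin{proof}
By Neumann and Reid \cite[Theorem~5.1]{NR}, the link is hyperbolic except for two values of $k$ when $n=3$ and one value when $n=4$. Use the clasp relation with $i=1$ to eliminate $h$.

For $n=3$ the group is $\langle x_1,x_2,\ell_1\mid[x_1,\ell_1],[x_2,\ell_2]\rangle$. If $k=-1$ then $\ell_2=x_2x_1\ell_1^{-1}$, and if $k=-2$ then $\ell_2=x_1\ell_1x_2^{-1}$. Both groups are $F_2\times\Z$.

The group $\pi(4,-2)$ has generators $x_1,x_2,\ell_1,\ell_2$ and relations $[x_i,\ell_i]=1$ for $i=1,2,3$. The first two give $x_2^{-1}x_3x_2=x_1^{-1}\ell_2$, and we have $x_2^{-1}\ell_3x_2=\ell_1$. So the third can be replaced by $[\ell_1,\ell_2]=1$.

Each of these three groups has a nontrivial element with nonabelian centralizer. They therefore account for the three exceptions.
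\end{proof}

\subsection{Fillings of the magic manifold}

The manifold $N$ is the exterior of $C(3,0)$. Any two components of this link are exchanged by a rotation of $S^3$. The element $\ell_i$ is the preferred longitude belonging to $x_i$. Put $a=x_1$ and $b=x_2$. Then $\ell_2=bab^{-1}\ell_1a^{-1}b^{-1}a$, so
$$\pi_1(N)=\langle\, a,\ell_1,b,\ell_2\mid[a,\ell_1],\ [b,\ell_2],\ \ b(a\ell_1^{-1})b=a(b\ell_2^{-1})a\,\rangle .$$
From now on $r=p/q$ and $s=p'/q'$ are in lowest terms, with $q,q'>0$. Filling along $a^p\ell_1^q$ replaces $\langle a,\ell_1\rangle$ by the cyclic group generated by the core $A$, where $a=A^q$ and $\ell_1=A^{-p}$. Likewise $b=B^{q'}$ and $\ell_2=B^{-p'}$. The groups of $N(r)$ and $N(r,s)$ are thus
\begin{align}
G(r)&=\langle\, A,b\mid[\,b,\ A^{-q}bA^{p+q}bA^{-q}\,]\,\rangle,\label{Gr}\\
G(r,s)&=\langle\, A,B\mid B^{q'}A^{p+q}B^{q'}=A^qB^{p'+q'}A^q\,\rangle.\label{Grs}
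\end{align}

We use the following part of \cite[Theorems~1.1 and 1.2]{MP}.

\begin{thm}[Martelli--Petronio]\label{MP}
Let $r,s\in\Q$. The group $G(r)$ is nonabelian, and $G(r,s)$ is abelian only when $N(r,s)$ is a solid torus. If $r>0$, then $N(r)$ is hyperbolic. If $r,s>0$ and $(r,s)\ne(1,1)$, then $N(r,s)$ is hyperbolic.
\end{thm}

\section{Orderable groups}\label{sec:order}

The following facts are standard; see \cite{CR16}. A subgroup of a direct product of bi-orderable groups is bi-orderable, and so is a residually torsion-free nilpotent group. Roots are unique in a bi-orderable group. A nontrivial finitely generated bi-orderable group maps onto $\Z$. By H\"older's theorem, a bi-ordered group with no proper nontrivial convex subgroup is an ordered subgroup of $\R$, and its order automorphisms are multiplications by positive numbers.

Let $\B\subset SL_2(\C[[t]])$ consist of the matrices whose constant term is diagonal with positive real entries. For $j\ge1$, let $\B_j$ consist of those congruent to $I$ modulo $t^j$. The next ordering is the one Bergman \cite{Bergman} uses for free products.

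\begin{lem}\label{series}
The group $\B$ is bi-orderable, and $\B_1$ is residually torsion-free nilpotent.
\end{lem}

\begin{proof}
We have $\B/\B_1\cong\R_{>0}$ and $\bigcap\B_j=1$. The coefficient of $t^j$ embeds $\B_j/\B_{j+1}$ in the additive group $M_2(\C)=\R^8$. Conjugation by an element of $\B$ multiplies each of the eight coordinates by a positive number, and conjugation by $\B_1$ is trivial. This gives the second claim. For the first, order $\R^8$ lexicographically, and give $g\ne1$ the sign that it has in the first quotient where it is nontrivial.
\end{proof}

The next lemma is our main obstruction.

\begin{lem}\label{commute}
Let $g,t$ belong to a bi-orderable group, and let $k,l,d$ be integers with $k,d\ge1$ and $l\le k$. If $t$ commutes with $(tg^ktg^{-l})^d\,tg^k$, then $t$ commutes with $g$.
\end{lem}

\begin{proof}
Suppose not. Reversing the ordering if necessary, we may assume that $g_i=t^igt^{-i}$ is strictly increasing in $i$. Put $P_i=g_i^k$, $Q_i=g_i^l$ and $R_i=g_i^{k-l}$. Then $P_i$ is strictly increasing and $R_i$ is nondecreasing. The hypothesis says that
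$$W_i=P_iQ_{i+1}^{-1}P_{i+2}\cdots Q_{i+2d-1}^{-1}P_{i+2d}$$
does not depend on $i$.

If $Q_1Q_0^{-1}Q_1\le Q_2$, then $Q_0^{-1}Q_1\le Q_1^{-1}Q_2$. Hence $Q_i^{-1}P_{i+1}=Q_i^{-1}Q_{i+1}R_{i+1}$ is nondecreasing. Otherwise $Q_0Q_1^{-1}<Q_1Q_2^{-1}$, and $P_iQ_{i+1}^{-1}=R_iQ_iQ_{i+1}^{-1}$ is increasing. In both cases $W_i$ is a product of $d$ nondecreasing sequences and a strictly increasing one. This is a contradiction.
\end{proof}

\section{Cusped hyperbolic 3-manifolds}\label{sec:cusped}

\subsection{One cusp}

Suppose that $(r,s)\ne(1,1)$. Then $G(r,s)$ has first Betti number $1$, and every homomorphism to $\R$ is a multiple of the one given by
$$\chi(a)=s-1,\qquad\chi(b)=r-1.$$
Let $\mathrm{Aff}_+$ be the group of increasing affine maps of $\R$.

\begin{lem}\label{affine}
Let $r,s>0$ and $rs\ne1$. Then $G(r,s)$ has a nonabelian image in $\mathrm{Aff}_+$ if and only if $rs>1$. If $rs<1$ and $r,s\ne1$, then $\ker\chi$ is finitely generated.
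\end{lem}

\begin{proof}
Suppose that one slope is $1$, say $s=1$. In a nonabelian image, $A$ must be a nontrivial translation and $B$ must have derivative $\lambda\ne1$. The relation reads
\begin{equation}\label{s=1}
A^{p+q}=(B^{-1}A^qB)(BA^qB^{-1}).
\end{equation}
It holds exactly when $1+r=\lambda+\lambda^{-1}$, which can be solved exactly when $r>1$.

Now let $r,s\ne1$, and assume $r\le s$. Put
$$u=(r+1)(s-1),\quad v=(r-1)(s+1),\quad w=u+2(r-1)=v+2(s-1).$$
Then $u+v=2(rs-1)$ and $u+v-w=(r-1)(s-1)$. In a nonabelian image the derivative of $g$ is $e^{2\theta\chi(g)}$ for some $\theta\ne0$, and we may assume that $A$ fixes $0$ and $B$ fixes $1$. The two sides of \eqref{Grs} then have equal derivatives, and their values at $0$ differ by $2e^{w\theta}F(\theta)$, where
$$F(\theta)=\sinh u\theta+\sinh v\theta-\sinh w\theta .$$
So we must decide whether the odd function $F$ has a positive zero.
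\begin{enumerate}
\item[(i)] If $r>1$, then $0<u,v<w<u+v$. So $F'(0)>0$ and $F\to-\infty$, and there is a zero.
\item[(ii)] If $r<1<s$ and $rs>1$, then $-u<v<w<u$. So $F'(0)<0$ and $F\to+\infty$, and there is a zero.
\item[(iii)] If $r<1<s$ and $rs<1$, then $v<w<u<-v$, $u>0$ and $-v>u-w$. So $F<0$ on $(0,\infty)$. This is clear for $w\ge0$, and for $w<0$ it follows from the superadditivity of $\sinh$ on $[0,\infty)$.
\item[(iv)] If $s<1$, then $u,v<0$ and $w<u+v$. So $F>0$ on $(0,\infty)$, again by superadditivity.
\end{enumerate}

For the last claim we use Brown's criterion \cite[Section~4]{Brown}. It applies to a group with two generators and one cyclically reduced relator, and to a character $\chi$ with cyclic image that is nonzero on both generators. It says that $\ker\chi$ is finitely generated if $\chi$ attains its maximum and its minimum exactly once each on the proper initial segments of the relator. Our relator has six syllables, and $\chi$ is strictly monotone along each. At their ends $2\chi-w$ takes the values $-w,-u,u,w,v,-v$. In cases (iii) and (iv) one of $|u|,|v|,|w|$ exceeds the other two, so the criterion applies.
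\end{proof}

The second half of the next proof follows the convex subgroup argument of Clay and Rolfsen \cite{CR12}.

\begin{prop}\label{obstruct}
If $r\le0$, every bi-orderable quotient of $G(r)$ is abelian. If $r\le0$, or $s\le0$, or $rs<1$, the same is true of $G(r,s)$.
\end{prop}

\begin{proof}
For $r\le0$, apply Lemma~\ref{commute} to \eqref{Gr} with $t=b$, $g=A^{-1}$, $k=q$, $l=p+q$ and $d=1$. Since $G(r,s)$ is a quotient of both $G(r)$ and $G(s)$, it remains to treat $r,s>0$ with $rs<1$.

Let $\Gamma$ be a nonabelian bi-ordered quotient. It maps onto $\Z$, so $\chi$ descends to $\Gamma$, with kernel $L\ne1$. We claim that $L$ lies in the convex hull of $\langle g\rangle$ for some $g\in L$. If $r,s\ne1$, this holds because $L$ is finitely generated. Otherwise we may assume $s=1$ and $A>1$. Then $L$ is generated by the elements $A_i=B^iAB^{-i}$, and \eqref{s=1} gives $1<A_{i\pm1}<A_i^{p+q}$. So we may take $g=A$.

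It follows that $L$ has a largest proper convex subgroup $L_0$, which is normal in $\Gamma$. By H\"older's theorem $\Gamma/L_0=(L/L_0)\rtimes\Z$, where $0\ne L/L_0\subset\R$ and the generator of $\Z$ acts as multiplication by some $\lambda>0$. The first Betti number of $\Gamma$ is $1$, so $\lambda\ne1$. Thus $\Gamma/L_0$ is a nonabelian subgroup of $\mathrm{Aff}_+$, contrary to Lemma~\ref{affine}.
\end{proof}

We turn to representations in $SL_2$, with $r,s>0$. Define polynomials $[j]_\alpha$ by $[j]_{2\cosh\theta}=\sinh j\theta/\sinh\theta$, and put
$$f_r(\alpha)=[p+2q]_\alpha/[q]_\alpha .$$
Let $Z\subset\C^2$ be the curve
$$f_r(\alpha)=f_s(\beta),\qquad[q]_\alpha\,[p+q]_\alpha\,[q']_\beta\,[p'+q']_\beta\ne0 .$$
A model of this kind, with separated variables, was found for double twist knots in \cite{MPL}.

\begin{lem}\label{traces}
There is a regular function $\gamma$ on $Z$ with the following property. Let $A,B\in SL_2(\C)$ have traces $\alpha,\beta$. If $(\alpha,\beta)\in Z$ and $\tr AB=\gamma(\alpha,\beta)$, then $A$ and $B$ satisfy \eqref{Grs}. The converse holds if $A$ and $B$ have infinite order and do not commute.
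\end{lem}

\begin{proof}
The traceless part of $A^j$ is $[j]_\alpha$ times that of $A$. In particular $[j]_\alpha\ne0$ for all $j\ge1$ if $A$ has infinite order. So in both directions we may put $\nu=[p+q]_\alpha/[q]_\alpha\ne0$ and $\nu'=[p'+q']_\beta/[q']_\beta$. We have the identities
\begin{equation}\label{scalar}
\nu A^q+A^{-p-q}=f_r(\alpha)I,\qquad\nu'B^{q'}+B^{-p'-q'}=f_s(\beta)I,
\end{equation}
which it suffices to check on diagonal matrices. Put $\tau=\tr(A^qB^{p'+q'})$ and $\tau'=\tr(B^{q'}A^{p+q})$. As a polynomial in $\tr AB$, the trace $\tau'$ has degree one and leading coefficient $[q']_\beta[p+q]_\alpha$. Define $\gamma$ by solving $\tau'=\nu'$ for $\tr AB$.

In $SL_2$ we have $XYX=\tr(XY)X-Y^{-1}$. So \eqref{Grs} is equivalent to
\begin{equation}\label{linear}
\tau'B^{q'}+B^{-p'-q'}=\tau A^q+A^{-p-q}.
\end{equation}
Suppose that $f_r(\alpha)=f_s(\beta)$ and $\tau'=\nu'$. By \eqref{scalar},
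$$B^{q'}A^{p+q}B^{q'}=\nu'B^{q'}-A^{-p-q}=\nu A^q-B^{-p'-q'}.$$
Taking determinants gives $1=\nu^2-\nu\tau+1$. Hence $\tau=\nu$, and \eqref{linear} holds.

Conversely, if $A$ and $B$ do not commute, their traceless parts are linearly independent. Then \eqref{linear} forces both of its sides to be scalar. This gives $\tau=\nu$ and $\tau'=\nu'$, and \eqref{scalar} gives $f_r(\alpha)=f_s(\beta)$.
\end{proof}

If $p+q$ is even, then replacing $A$ by $-A$ preserves \eqref{Grs}, and $\alpha\mapsto-\alpha$ preserves $Z$. The same holds for $B$ and $\beta$ if $p'+q'$ is even. Let $\Sigma$ be the group, of order $1$, $2$ or $4$, generated by these sign changes. We prove the following in Appendix~\ref{app:curve}.

\begin{lem}\label{irreducible}
If $r,s>0$ and $r\ne s$, then $\Sigma$ permutes the irreducible components of $Z$ transitively.
\end{lem}

\begin{prop}\label{embed}
If $r>0$ and $rs>1$, then $G(r,s)$ embeds in $\B$.
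\end{prop}

\begin{proof}
Identify $\mathrm{Aff}_+$ with the upper triangular matrices in $SL_2(\R)$ that have positive diagonal. Lemma~\ref{affine} gives a nonabelian representation $\rho_1$ in this group. By Theorem~\ref{MP} the manifold $N(r,s)$ is hyperbolic. Its holonomy lifts to a faithful irreducible representation $\rho_0$ in $SL_2(\C)$; see \cite{CS}. By Lemma~\ref{traces}, $\rho_0$ and $\rho_1$ determine points $z_0,z_1\in Z$.

We claim that, for a suitable lift $\rho_0$, some irreducible curve $Y\subset Z$ contains both points. For $r\ne s$ this is Lemma~\ref{irreducible}. For $r=s$ let $Y$ be the diagonal $\alpha=\beta$. It contains $z_1$ because $\chi(A)=\chi(B)$. A rotation of the link induces an orientation-preserving homeomorphism of $N(r,r)$ that exchanges the two cores. So $\alpha=\pm\beta$ at $z_0$, by Mostow--Prasad rigidity. If $\alpha=-\beta$, then $f_r(\alpha)=f_r(-\alpha)\ne0$. Since $f_r(-\alpha)=(-1)^{p+q}f_r(\alpha)$, the number $p+q$ is even, and we may replace $\rho_0(A)$ by its negative. This proves the claim.

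Parametrize a branch of $Y$ at $z_1$ by convergent power series $\alpha(t),\beta(t)$. After replacing $t$ by $t^2$, we can write $\alpha=\xi+\xi^{-1}$ and $\beta=\eta+\eta^{-1}$ with $\xi,\eta\in\C[[t]]$. Choose them so that $\xi(0)$ and $\eta(0)$ are the upper left entries of $\rho_1(A)$ and $\rho_1(B)$. Then
$$\zeta=\gamma(\alpha,\beta)-\xi\eta-(\xi\eta)^{-1}$$
vanishes at $t=0$. Replace $t$ by $t^2$ once more, so that $t^2$ divides $\zeta$. By Lemma~\ref{traces}, applied for each small $t$, the matrices
$$\rho(A)=\begin{pmatrix}\xi&t\\0&\xi^{-1}\end{pmatrix},\qquad
\rho(B)=\begin{pmatrix}\eta&0\\ \zeta/t&\eta^{-1}\end{pmatrix}$$
define a homomorphism $\rho\colon G(r,s)\to\B$.

Suppose that $\rho(g)=I$, and let $g'\in G(r,s)$. The difference $\tr(gg')-\tr(g')$ is a polynomial in $\tr A$, $\tr B$ and $\tr AB$, so it defines a regular function on $Y$. This function vanishes on our branch, hence on $Y$, hence at $z_0$. The matrices $\rho_0(g')$ span $M_2(\C)$, so $\rho_0(g)=I$ and $g=1$.
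\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Necessity follows from Proposition~\ref{obstruct} and Theorem~\ref{MP}. If $r>0$ and $rs>1$, use Proposition~\ref{embed} and Lemma~\ref{series}. If $r>0$, $rs=1$ and $r\ne1$, use Theorem~\ref{boundary}.

Finally let $r=s=1$. By \eqref{s=1} the group is $F_2\rtimes\Z$, with monodromy $A_{-1}\mapsto A_0\mapsto A_{-1}^{-1}A_0^2$. Both eigenvalues on homology equal $1$. Perron and Rolfsen \cite{PR} proved that $F_n\rtimes\Z$ is bi-orderable when all these eigenvalues are real and positive.
\end{proof}

\subsection{Two cusps}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Necessity again follows from Proposition~\ref{obstruct} and Theorem~\ref{MP}. Let $r>0$, so that $N(r)$ is hyperbolic. By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston}, its holonomy is a limit of representations that factor through $G(r,s)$, as the integer $s$ tends to infinity. So each nontrivial element of $G(r)$ survives in some $G(r,s)$ with $rs>1$. Thus $G(r)$ embeds in a product of bi-orderable groups.
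\end{proof}

\subsection{$n$ cusps for $n\ge3$}

As in \cite{NR}, we exploit the symmetries of the chain.

\begin{proof}[Proof of Theorem~\ref{chain}]
Right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. By Lemma~\ref{raag} we may therefore assume that $C(n,k)$ is hyperbolic, so that $(n,k)\ne(4,-2)$. Regard $\pi=\pi(n,k)$ as a lattice in $PGL_2(\C)$.

\smallskip\noindent{\em Symmetric representations.}
Suppose that elements $S,J,T$ of some group satisfy
\begin{equation}\label{SJT}
S^2=1,\qquad JT=TJ,\qquad T^n=J^k .
\end{equation}
Put $x_i=T^iSJ^{-1}T^{-i}$ and $h=J^2$. Then $Jx_iJ^{-1}=(hx_i)^{-1}$, so $x_{i+n}=\psi^k(x_i)$. Each clasp relation is equivalent to $E^2=1$, where $E=JTST^{-1}S$. So if $E^2=1$ we obtain a representation of $\pi$.

The holonomy has this form. Indeed, the link has two orientation-preserving symmetries: turning each meridian disk of $V$ through a half turn, and sliding the chain one step along $V$. They induce the automorphism $\psi$ and the shift $x_i\mapsto x_{i+1}$, $h\mapsto h$. By Mostow--Prasad rigidity these are conjugations by unique elements $J,T\in PGL_2(\C)$. Uniqueness gives $J^2=h$, $JT=TJ$ and $T^n=J^k$. With $S=x_0J$ we get $S^2=x_0\psi(x_0)h=1$.

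Here $S\ne1$, since $\pi$ is nonabelian. Also $E\ne1$, since $E=x_1^{-1}x_0J$ conjugates $x_0$ to its inverse. So $S$ and $E$ have trace zero. If $h$ were trivial, consecutive $x_i$ would commute, and all of them would have the same parabolic fixed point. Hence $h\ne1$, and $J$ is parabolic or loxodromic.

Suppose that $J(z)=z+1$. Then $T(z)=z+\kappa$ with $\kappa=k/n$. As $\pi$ fixes no point of the sphere, $S$ moves $\infty$. After conjugating by a translation we have $S=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$. Then $0=\tr E=-\kappa(1+\kappa)c^2-2$, so $c^2$ is real and $\pi$ preserves $\R\cup\{\infty\}$. This is impossible for a lattice.

So $J$ is loxodromic, and $S$ fixes neither of its fixed points. After conjugation,
\begin{equation}\label{matrices}
J=\diag(u,1),\quad T=\diag(v,1),\quad S=\begin{pmatrix}c&d\\d&-c\end{pmatrix},\quad c^2+d^2=1 .
\end{equation}
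For such matrices $\tr E=(1+u)c^2+(uv+v^{-1})d^2$. Its vanishing says that $(1-v^{-1})(1-uv)d^2=1+u$. At the holonomy $1+u\ne0$, so
\begin{equation}\label{Phi}
d^2=\Phi(u,v):=\frac{1+u}{(1-v^{-1})(1-uv)},\qquad c^2=1-\Phi(u,v),
\end{equation}
with nonzero denominator. Conversely, every solution of \eqref{Phi} with $v^n=u^k$ gives a representation of $\pi$. The choice of signs of $c$ and $d$ affects it only by conjugation.

\smallskip\noindent{\em A curve through the holonomy.}
Write $n=mn'$ and $k=mk'$, where $m=\gcd(n,k)$. The holonomy lies on an irreducible curve
$$Y=\{(u,v)\in(\C^*)^2\mid v^{n'}=\omega u^{k'}\},\qquad\omega^m=1 .$$
The root $\omega$ has order exactly $m$. Otherwise $T^j$ would be a power of $J$ for some $0<j<n$, whereas $J$ preserves each cusp and $T^j$ does not.

Let $Y^0\subset Y$ be the set where the denominator of $\Phi$ is nonzero, and let $1\ne g\in\pi$. The points of $Y^0$ whose representations kill $g$ form a Zariski closed set, because \eqref{Phi} defines a finite branched cover of $Y^0$. This set misses the holonomy, so it is finite. Consequently, any solution of \eqref{Phi} in convergent power series, with $(u(t),v(t))$ a nonconstant path in $Y$, gives a {\em faithful} representation of $\pi$ in $PGL_2(\C[[t]])$.

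\smallskip\noindent{\em Expansion at $u=-1$.}
Choose $(-1,v_1)\in Y$ and put
$$u=-\exp(t^2),\qquad v=v_1\exp(kt^2/n).$$
There are $n'$ choices for $v_1$, namely the solutions of $v_1^{n'}=(-1)^{k'}\omega$. If $n'\ge3$ or $m\ge3$, we can take $v_1\ne\pm1$. Then $\Phi$ vanishes to order exactly two at $t=0$, and \eqref{Phi} has a solution with $d(0)=0$ and $c(0)=1$. Modulo $t$, the elements $S$ and $J$ are the same involution in $PGL_2(\C)$. So $h$ and all $x_i$ are trivial modulo $t$. The kernel of $PGL_2(\C[[t]])\to PGL_2(\C)$ is isomorphic to $\B_1$, and Lemma~\ref{series} shows that $\pi$ is residually torsion-free nilpotent.

In the remaining case $n'=m=2$. Thus $n=4$ and $k\equiv2\pmod4$, and both choices $v_1=\pm1$ are available. Since $k\ne-2$, either $k>0$ or $k<-4$. If $k>0$, take $v_1=1$; then $\Phi$ has constant term $-2/k$. If $k<-4$, take $v_1=-1$; then $\Phi$ has constant term $2/(k+4)$. In both cases the constant term is negative, so we can solve \eqref{Phi} with $c(0)>1$ and $d(0)$ imaginary. Modulo $t$ we have $h=1$ and $T\in\{1,J\}$, hence $x_i=x_0^{\pm1}$. Moreover $x_0$ is represented modulo $t$ by $\left(\begin{smallmatrix}c&-d\\d&c\end{smallmatrix}\right)$, which has determinant $1$ and trace $2c(0)>2$. After conjugation by a constant matrix, the image of $\pi$ therefore lies in the isomorphic image of $\B$ in $PGL_2(\C[[t]])$. Lemma~\ref{series} completes the proof.
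\end{proof}

\subsection{Closed fillings and a question}

\begin{cor}\label{closed}
Let $r,s,s'\in\Q$. If $\pi_1(N(r,s,s'))$ is nonabelian and bi-orderable, then the matrix
$$\begin{pmatrix}r&1&1\\1&s&1\\1&1&s'\end{pmatrix}$$
is positive semidefinite and singular.
\end{cor}

\begin{proof}
Apply Proposition~\ref{obstruct} to each pair of slopes. It shows that the principal minors of orders one and two are nonnegative. The matrix presents the first rational homology group, which is nonzero, so its determinant vanishes.
\end{proof}

We do not know the answer to the following.

\begin{ques}
Which closed hyperbolic fillings of $N$ that satisfy this condition have bi-orderable fundamental group?
\end{ques}

\section{Non-order-preserving braids}\label{sec:braids}

We use the conventions of \cite{KR}, so braids act on the right on the free group with basis $x_1,x_2,\dots$.

\subsection{Braids of small dilatation}

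Let $\delta_n=\sigma_1\cdots\sigma_{n-1}$. The next family is the one in which Kin and Takasawa \cite{KT} find their braids of small dilatation. Several subfamilies are treated in \cite[Section~6]{KR}.

\begin{thm}
If $n\ge3$ and $\gcd(j,n)=1$, then $\delta_n^j\sigma_1^{\pm2}$ is not order-preserving.
\end{thm}

\begin{proof}
The inverse of $\delta_n^j\sigma_1^{-2}$ is conjugate to $\delta_n^{-j}\sigma_1^2$, so it suffices to treat $\delta_n^j\sigma_1^2$. With the interior basepoint of \cite[Section~4]{KR}, $\delta_n$ sends $x_i$ to $x_{i-1}$, with indices modulo $n$. The braid $\sigma_1^2$ sends $x_i$ to $(x_2x_1)x_i(x_2x_1)^{-1}$ for $i=1,2$ and fixes the other generators.

Let $T$ be the stable letter of the mapping torus group, and put $b=x_2$ and $b_i=T^ibT^{-i}$. Choose $0<q<n$ with $qj\equiv1\pmod n$, and put $p=n-q$. Following the orbits of $x_2$ and $x_1$ gives
$$b_q=x_2x_1x_2^{-1},\qquad T^px_1T^{-p}=b_qb\,b_q^{-1}.$$
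Eliminating $x_1$ gives $b_p^{-1}b_nb_p=b_qb\,b_q^{-1}$. So $b$ commutes with $T^{-n}b_pb_q=T^{-q}bT^{q-p}bT^{-q}$. If the group were bi-orderable, Lemma~\ref{commute} would give $[b,T]=1$. Then $b_q=b$, so $x_1=x_2$, which is false.
\end{proof}

\subsection{A conjecture of Kin and Rolfsen}

The following is conjectured in \cite[Section~6.3]{KR}, and proved there for $m=1$.

\begin{thm}
For all $m,n\ge1$, the braid $\beta_{m,n}=\sigma_1^{-1}\cdots\sigma_m^{-1}\sigma_{m+1}\cdots\sigma_{m+n}$ is not order-preserving.
\end{thm}

\begin{proof}
Put $y_0=1$ and $y_i=x_1\cdots x_i$. In the Artin representation, $\sigma_i$ sends $y_i$ to $y_{i+1}y_i^{-1}y_{i-1}$, its inverse sends $y_i$ to $y_{i-1}y_i^{-1}y_{i+1}$, and both fix the other $y_j$. Write the image of $y$ under $\beta_{m,n}$ as $y'=t^{-1}yt$ in the mapping torus group. Then
$$y_i'=y_{i-1}y_i^{-1}y_{i+1}'\quad(1\le i\le m),\qquad y_i'=y_{i+1}'y_i^{-1}y_{i-1}\quad(m<i\le m+n).$$
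So $g=y_i^{-1}t^{-1}y_{i+1}$ is constant for $0\le i\le m$, and $y_{i+1}ty_i^{-1}$ is constant for $m\le i\le m+n$. It follows that $y_i=t^ig^i$ for $i\le m+1$, and that
$$y_{m+n+1}=t^m\,(tg^{m+1}tg^{-m})^n\,tg^{m+1}\,t^{-n}.$$
This element is fixed by every braid, so it commutes with $t$. If the group were bi-orderable, Lemma~\ref{commute} would give $[t,g]=1$. Then $y_1$ and $y_2$ would commute, which is false.
\end{proof}

\appendix

\section{The curve of characters}\label{app:curve}

We prove Lemma~\ref{irreducible} by comparing monodromy groups, the usual method for curves with separated variables \cite{Fried}.

Put $P=p+2q$ and $Q=q$. These are coprime, so $[P]_\alpha$ and $[Q]_\alpha$ have no common zero. If $p+q$ is odd, then $f_r$ is odd, and we put $\hat f_r=f_r$. It has degree $P-1$ and a pole of order $P-Q$ at $\infty$. If $p+q$ is even, then $f_r$ is even, and we define $\hat f_r$ by $f_r(\alpha)=\hat f_r(\alpha^2)$. It has degree $(P-1)/2$ and a pole of order $(P-Q)/2$ at $\infty$. In both cases all other poles are simple.

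\begin{lem}\label{morse}
Over each finite critical value of $\hat f_r$ there is exactly one critical point, and its local degree is $2$.
\end{lem}

\begin{proof}
Let a critical point with value $c\in\C$ correspond to $\alpha=2\cosh\theta_0$. Consider
$$g(\theta)=\sinh P\theta-c\sinh Q\theta=\sinh\theta\cdot[Q]_{2\cosh\theta}\cdot\bigl(f_r(2\cosh\theta)-c\bigr).$$
Its order of vanishing at $\theta_0$ is at least the local degree of $\hat f_r$, and is at least $5$ if $\sinh\theta_0=0$. In particular $g(\theta_0)=g'(\theta_0)=0$, which forces $c\ne0$.

Suppose that also $g''(\theta_0)=0$. Then $\sinh P\theta_0=\sinh Q\theta_0=0$, so $\sinh\theta_0=0$, and so $g'''(\theta_0)=0$. Together with $g'(\theta_0)=0$ this gives $\cosh P\theta_0=0$, which contradicts $\sinh P\theta_0=0$. Hence the local degree is $2$.

The equations $g(\theta_0)=g'(\theta_0)=0$ imply
$$1=c^2\Bigl(\frac{Q^2}{P^2}\cosh^2Q\theta_0-\sinh^2Q\theta_0\Bigr),\qquad e^{P\theta_0}=c\Bigl(\sinh Q\theta_0+\frac QP\cosh Q\theta_0\Bigr).$$
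Let $\theta_1$ correspond to a critical point with the same value. The first equation gives $\cosh2Q\theta_1=\cosh2Q\theta_0$. Changing the sign of $\theta_1$ if necessary, we have $e^{2Q\theta_1}=e^{2Q\theta_0}$. The square of the second equation then gives $e^{2P\theta_1}=e^{2P\theta_0}$. So $e^{2\theta_1}=e^{2\theta_0}$, and the two points have the same $\alpha^2$. This finishes the even case. In the odd case $c\ne0$ also determines the sign of $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{irreducible}]
The quotient $Z/\Sigma$ is a dense open subset of the curve $\hat f_r(x)=\hat f_s(y)$, so it suffices to show that this curve is irreducible. Remove from $\C$ the critical values of both functions, and let $\Pi$ be the fundamental group of what remains. The components of the curve correspond to the orbits of $\Pi$ on the product of the two fibers over the basepoint.

By Lemma~\ref{morse}, a small loop about a removed point acts on each fiber trivially or as a transposition. These loops generate $\Pi$, and both actions are transitive. So both monodromy groups are full symmetric groups. Suppose that the two actions have different kernels. Then one kernel acts on the other fiber as a nontrivial normal subgroup of the symmetric group, hence transitively. So $\Pi$ is transitive on the product, as required.

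Suppose that the kernels agree. The resulting isomorphism of symmetric groups preserves the class of transpositions, so it is induced by a bijection of the fibers. The two coverings are then isomorphic, and $\hat f_s=\hat f_r\circ\mu$ for a M\"obius transformation $\mu$. If $p+q$ and $p'+q'$ have the same parity, comparing degrees and largest pole orders gives $r=s$, which is excluded.

So we may assume that $p+q$ is odd and $p'+q'$ is even. Then $P\ge4$, and comparing degrees shows that $P'=p'+2q'$ equals $2P-1\ge7$. The pole of $\hat f_r$ at $\infty$ is multiple, so $\mu$ fixes $\infty$ and is affine. The zeros of $\hat f_r$ are symmetric about $0$. Hence the zeros of $\hat f_s$, which are the real numbers
$$2+2\cos(2\pi j/P'),\qquad1\le j\le(P'-1)/2,$$
are symmetric about some point. But the first and last gaps between them are $4\sin(3\pi/P')\sin(\pi/P')$ and $4\sin(2\pi/P')\sin(\pi/P')$. These differ when $P'\ge7$, a contradiction.
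\end{proof}

\section{The fillings $N(r,1/r)$}\label{app:boundary}

\begin{thm}\label{boundary}
If $r>0$ and $r\ne1$, then $G=G(r,1/r)$ is bi-orderable.
\end{thm}

By symmetry we may assume that $p>q$. The relation of $G$ is
\begin{equation}\label{rel}
B^pA^{p+q}B^p=A^qB^{p+q}A^q .
\end{equation}
Put $c_i=A^i(AB)A^{-i}$ and $d=p+q-1$. Then $A^jB^j=c_{j-1}\cdots c_0$ for $j\ge1$. Rewriting \eqref{rel} in the $c_i$ and shifting indices by $p$ gives
\begin{equation}\label{Rd}
xy=yx',\qquad\text{where}\quad x=c_{p-1}\cdots c_0,\quad y=c_d\cdots c_q,\quad x'=c_{q-1}\cdots c_0 .
\end{equation}
Let $R_j$ and $x_j$ be obtained from the relation \eqref{Rd} and the word $x$ by adding $j-d$ to all indices. Thus $R_j$ involves $c_{j-d},\dots,c_j$. We have $G=H\rtimes\langle A\rangle$, where
$$H=\langle\, c_j\ (j\in\Z)\mid R_j\ (j\in\Z)\,\rangle .$$

Let $K$ be the intersection of the kernels of all homomorphisms from $G$ to bi-orderable groups. Then $K\subset H$, and the groups $\bar G=G/K$ and $\bar H=H/K$ are bi-orderable. We must show that $K=1$.

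\begin{lem}\label{PL}
In $\bar H$, no power $x^i$ with $i\ne0$ belongs to $\langle c_1,\dots,c_d\rangle$. The coset space $\bar H/\langle x\rangle$ has an $\bar H$-invariant total ordering.
\end{lem}

\begin{proof}
Consider the group of piecewise linear homeomorphisms of $\R$ that have finitely many breakpoints, have slopes in $r^\Z$, and are translations near $-\infty$. As in \cite{Chehata}, it is bi-ordered by the sign of $g(z)-z$ on the leftmost component of $\{z\mid g(z)\ne z\}$.

Let $\phi$ be the homeomorphism of $\R$ that is the identity on $[0,1]$ and has slope $1/r$ elsewhere. Put
$$A(z)=z+1/q,\qquad B(z)=\phi^{-1}(\phi(z)-1/p).$$
Both maps lie in our group. On the intervals cut out by the points $0,1,1+r$, from left to right, $B^p(z)$ equals
$$z-r,\qquad r(z-1),\qquad(z-1)/r,\qquad z-r .$$
On the intervals cut out by $0,1,2,2+r$, the value $B^{p+q}(z)$ equals
$$z-r-1,\qquad r(z-1)-1,\qquad z-2,\qquad(z-2)/r,\qquad z-r-1 .$$
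Hence, on the intervals cut out by $-1,0,1,1+r$, both sides of \eqref{rel} equal
$$z+1-r,\qquad rz,\qquad z,\qquad1+(z-1)/r,\qquad z+1-r .$$
So we have an action of $G$, and it factors through $\bar G$. The element $c_i$ is the identity on $(-\infty,i/q]$, while $x=A^pB^p$ is $z\mapsto rz$ on $[0,1]$. Comparing germs at $0$ proves the first claim.

Suppose that $g^j=x^i$ in $\bar H$, with $j>0$. Then $g$ fixes $0$, and its slope to the right of $0$ is $r^e$ with $ej=i$. Uniqueness of roots gives $g=x^e$.

The rest is a standard argument; compare \cite{ADS}. Let $C$ be the centralizer of $x$ in $\bar H$, and $C_0$ the center of $C$. We have just seen that the abelian group $C_0/\langle x\rangle$ is torsion-free. The group $C/C_0$ acts faithfully by conjugation on the ordered set $C$, so it is left-orderable. Hence $C/\langle x\rangle$ is left-orderable. Compare cosets $g\langle x\rangle$ and $g'\langle x\rangle$ by comparing $gxg^{-1}$ with $g'xg'^{-1}$ in a bi-ordering of $\bar H$. If these are equal, use the sign of $g^{-1}g'$ in $C/\langle x\rangle$.
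\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Let $X$ be the cover of the presentation complex of $H$ with fundamental group $K$, and put $\Lambda=\Z\bar H$. The chain groups $C_1(X)$ and $C_2(X)$ are free left $\Lambda$-modules. Their bases consist of the edges $e_j$ from $1$ to $c_j$ and of $2$-cells $D_j$ lifting $R_j$. We say that the translates of $e_j$ and $D_j$ have {\em type} $j$. By \eqref{Rd},
\begin{equation}\label{bd}
\partial D_j\in(x_j-1)e_j+\Lambda e_{j-1}+\dots+\Lambda e_{j-d}.
\end{equation}

Let $M=C_1(X)/\partial C_2(X)$, and let $M_j$ be the submodule generated by the $e_i$ with $i\le j$. By Lemma~\ref{PL}, $x_j$ has infinite order in $\bar H$, so $x_j-1$ is not a zero divisor. Hence the boundary of a $2$-chain whose largest type is $j$ also has largest type $j$. It follows that
\begin{equation}\label{top}
\sum_{i\le j}\lambda_ie_i\ \text{ represents an element of }M_{j-1}\iff\lambda_j\in\Lambda(x_j-1).
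\end{equation}
In particular $M_d/M_{d-1}\cong\Z[\bar H/\langle x\rangle]$. By Lemma~\ref{PL}, this module has an $\bar H$-invariant ordering, given by the sign of the coefficient of the largest coset that occurs.

Extend the action of $\bar H$ on $M$ to $\bar G$ by $A\cdot ge_i=(AgA^{-1})e_{i+1}$. Put $M'=M/\bigcap_jM_j$. A nonzero element of $M'$ is represented by some $z\in M_j\setminus M_{j-1}$, for a unique $j$. Give it the sign of $A^{d-j}z$ in $M_d/M_{d-1}$. This is a $\bar G$-invariant ordering of $M'$, so $M'\rtimes\bar G$ is bi-orderable.

The assignments $A\mapsto(0,A)$ and $c_i\mapsto(e_i,c_i)$ define a homomorphism $G\to M'\rtimes\bar G$. It sends an element of $K$ to the class in $M'$ of the corresponding loop in $X$. By the definition of $K$, this class is zero. So {\em every $1$-cycle of $X$ represents an element of $\bigcap_jM_j$.}

For $j\ge d$, let $X_j\subset X$ consist of all vertices, the edges of types $1,\dots,j$, and the $2$-cells of types $d+1,\dots,j$. We claim that $H_1(X_j)=0$.

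Suppose first that the graph $X_d$ contains an embedded circuit. Apply a nonnegative power of $A$ so that its largest type becomes $d$, and translate it so that it passes through $1$. The coefficient $\lambda_d$ of $e_d$ in this cycle is nonzero and is supported on $\langle c_1,\dots,c_d\rangle$. By \eqref{top} it lies in $\Lambda(x-1)$, so its coefficients sum to zero on every coset $g\langle x\rangle$. Thus two distinct elements of $\langle c_1,\dots,c_d\rangle$ lie in one coset, contrary to Lemma~\ref{PL}. So $H_1(X_d)=0$. For $j>d$, \eqref{top} and \eqref{bd} show that every cycle in $X_j$ is homologous in $X_j$ to a cycle in $X_{j-1}$. The claim follows by induction.

Let $\Gamma_j=\langle c_1,\dots,c_j\mid R_{d+1},\dots,R_j\rangle$, and let $K_j$ be the kernel of $\Gamma_j\to\bar H$. This kernel is the fundamental group of a component of $X_j$, so it is perfect. We show by induction that it is free, and therefore trivial.

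The group $\Gamma_d$ is free, so $K_d$ is free. Let $j>d$. The relation $R_j$ says that $c_j^{-1}x_jc_j$ equals a word in $c_{j-d},\dots,c_{j-1}$. Both $x_j$ and this word have infinite order in $\Gamma_{j-1}$, because they do in $\bar H$. So $\Gamma_j$ is an HNN extension of $\Gamma_{j-1}$. The normal subgroup $K_j$ meets $\Gamma_{j-1}$ in $K_{j-1}=1$. It therefore acts freely on the Bass--Serre tree, and is free.

After conjugation by a power of $A$, any element of $K$ is the image of an element of some $K_j$. Hence $K=1$.
\end{proof}

\begin{cor}\label{perfect}
For every integer $q\ge1$, the group of the hyperbolic manifold $N\bigl(\frac{q+1}q,\frac q{q+1}\bigr)$ is bi-orderable, has abelianization $\Z$, and has perfect commutator subgroup. Infinitely many of these manifolds are distinct.
\end{cor}

\begin{proof}
For $p=q+1$, abelianizing \eqref{Rd} gives $c_q=0$. Shifting indices shows that $H$ is perfect. By \cite{Thurston}, the volumes are less than that of $N$ and converge to it as $q\to\infty$.
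\end{proof}

\end{document}
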